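\documentclass[12pt]{article}
\usepackage[a4paper,height=240mm,width=165mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\PP{\mathbb P}
\newcommand\UU{\mathbb U}
\newcommand\BB{\mathbb B}
\newcommand\VV{\mathbb V}
\newcommand\cL{\mathcal L}
\newcommand\ul{\mathrm{ul}}
\newcommand\jp[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\title{The sharp spatial decay rate of the velocity field\\ in magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much spatial decay the velocity of a viscous and resistive plasma in $\R^d$ can retain. If $(1+|x|)^\theta B_0\in L^p$ with $d\le p\le\infty$, the largest $L^2$ decay rate that always persists is
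$\min\{d+1,\ 2\theta+2d/p,\ 2\theta+d/2\}$.
This improves a theorem of Brandolese and Vigneron and settles their question about its optimality. We also find all the products of weighted Lebesgue spaces, with exponents at least $d$, that the flow preserves. In dimension three the decay estimate extends to every suitable weak solution, for all times and all $p\ge2$. The proofs rest on pointwise bounds that involve no weight.
\end{abstract}

\section{Introduction}

An incompressible conducting fluid filling $\R^d$, $d\ge2$, is described by its velocity $u$, the magnetic field $B$ and the total pressure $P$. With the physical constants set equal to one, they solve
\begin{equation}\tag{MHD}
\left\{\begin{aligned}
&\partial_tu+(u\cdot\nabla)u-(B\cdot\nabla)B+\nabla P=\Delta u,\\
&\partial_tB+(u\cdot\nabla)B-(B\cdot\nabla)u=\Delta B,\\
&\dv u=\dv B=0,\qquad (u,B)(0)=(u_0,B_0).
\end{aligned}\right.
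\end{equation}
We write $v=(u,B)$ and $v_0=(u_0,B_0)$. Initial data are always divergence-free.

Two mechanisms can spoil the localization of $u$. One is the pressure, which already for the Navier--Stokes equations prevents generic flows from decaying faster than $|x|^{-d-1}$; see \cite{BM,Vig}, and \cite{Top,CQX} for recent expansions at infinity. The other is the Lorentz force of a slowly decaying magnetic field. Brandolese and Vigneron \cite{BV} bounded its effect and left the optimality of their bound open.

Later work has gone in other directions. Weng \cite{Weng} obtained sharp space-time decay rates for strong solutions with smooth, well localized data. Fern\'andez-Dalgo and Jarr\'in \cite{FJ} treated weak solutions in spaces that allow for non-decaying data. Lai \cite{Lai}, following \cite{BLT}, constructed mild and weak solutions in Wiener amalgam spaces. As far as we know, the bound of \cite{BV} is still the best one for slowly decaying magnetic fields. Here we replace it by the optimal one.

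\paragraph{Definitions and notation.}
\begin{enumerate}
\item Let $\jp x=1+|x|$, $\Gamma_N(x)=\jp x^{-N}$ and $\Gamma=\Gamma_{d+1}$. The space $L^q_\mu$ has the norm $\|\jp x^\mu f\|_q$.

\item Let $A_R=\{R\le|x|\le2R\}$. As in \cite{BV}, the \emph{$L^2$ decay rate} of $f\in L^2_{\rm loc}$ is
\[
\eta(f)=\sup\bigl\{\eta\in\R:\ R^{\eta-d/2}\|f\|_{L^2(A_R)}\to0\text{ as }R\to\infty\bigr\}.
\]
If $f\in L^q_\mu$ with $q\ge2$, then $\eta(f)\ge\mu+d/q$. If $\eta(f)>\mu+d/2$, then $f\in L^2_\mu$.

\item Open balls are denoted by $D(x,r)$, and $[f]_r(x)=\|f\|_{L^r(D(x,1))}$. The space $L^r_\ul$ has the norm $\|f\|_{r,\ul}=\sup_x[f]_r(x)$. Let $\mathcal E$ be the closure of $L^\infty$ in $L^d_\ul$. By truncation, $L^p\subset\mathcal E$ for $d\le p\le\infty$. Each datum in $\mathcal E$ has a unique maximal mild solution, defined on an interval $(0,T^*)$; see Section~\ref{s:ie}.

\item Unless stated otherwise, $p_0,p_1\in[d,\infty]$ and $\theta_0,\theta_1\ge0$. We denote by $X$ the Banach space of divergence-free pairs in $L^{p_0}_{\theta_0}\times L^{p_1}_{\theta_1}$, and we set $\eta_i=\theta_i+d/p_i$.
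\end{enumerate}

\paragraph{Main results.}
Theorem 1.1 of \cite{BV} assumes that $v_0\in X$, that $p_0,p_1>d$, and that
\begin{equation}\label{old}
\delta\le\eta_0\le\min\{d+1,\ 2\eta_1-\delta\},\qquad \delta=\Bigl(\frac{2d}{p_1}-1\Bigr)^+,
\end{equation}
the first inequality being strict if $\delta>0$. It concludes that $\eta(u(t))\ge\eta_0$ and $\eta(B(t))\ge\eta_1$. We show that the true threshold is
\begin{equation}\label{kappa}
\kappa=2\eta_1-\Bigl(\frac{2d}{p_1}-\frac d2\Bigr)^+=2\theta_1+\min\Bigl\{\frac{2d}{p_1},\frac d2\Bigr\}.
\end{equation}

\begin{theorem}\label{T1}
Let $v_0\in\mathcal E$, $T<T^*$ and $N>d$. There is a constant $C$, depending on $v_0$, $T$ and $N$, such that for $0<t\le T$ and $x\in\R^d$,
\begin{align}
|B(t,x)|&\le Ct^{-d/2}\int_{\R^d}\frac{|B_0(y)|}{(1+|x-y|)^N}\,dy,\label{ptB}\\
|u(t,x)-e^{t\Delta}u_0(x)|&\le Ct^{(1-d)/2}\int_{\R^d}\frac{|u_0(y)|^2+|B_0(y)|^2}{(1+|x-y|)^{d+1}}\,dy.\label{ptu}
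\end{align}
If $v_0\in X$, then for all $t\in(0,T^*)$,
\begin{equation}\label{rates}
\eta(u(t))\ge\min\{\eta_0,\ d+1,\ \kappa\}\qquad\text{and}\qquad\eta(B(t))\ge\eta_1 .
\end{equation}
\end{theorem}

The lower bound in \eqref{old} has disappeared, and the critical exponents $p_0=d$ and $p_1=d$ are allowed. Moreover $\kappa>2\eta_1-\delta$ whenever $d\ge3$ and $p_1<2d$. For instance, if $d=3$ and $B_0\in L^4_{5/4}$, the velocity retains the full Navier--Stokes rate $4$, whereas \eqref{old} stops at $7/2$. No further improvement is possible.

\begin{theorem}\label{T2}
\begin{enumerate}
\item[(a)] For every $(p_1,\theta_1)$ there is a smooth bounded $B_0\in L^{p_1}_{\theta_1}$, of arbitrarily small norm, such that the solution with datum $(0,B_0)$ satisfies
\[
\eta(u(t))=\min\{d+1,\kappa\}.
\]
This holds for all $t\in(0,T^*)$ if $\kappa<d+1$, and for all small $t>0$ otherwise.
\item[(b)] Let $p_0,p_1<\infty$, $\kappa<d+1$ and $\kappa\le\eta_0$. The data for which $\eta(u(t))=\kappa$ for all $t\in(0,T^*)$ form a residual subset of $X$.
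\end{enumerate}
\end{theorem}

The authors of \cite{BV} expected $2\eta_1-\delta$ to be sharp, or at least $2\eta_1$ to be an upper limit for stable solutions. By Theorems~\ref{T1} and~\ref{T2}, the first expectation is right exactly when $d=2$ or $p_1\ge2d$. Since $\kappa\le2\eta_1$, part (b) confirms the second in the sense of Baire category.

\paragraph{Physical interpretation.}
Far from the origin the fields are weak, and the fluid responds to the local magnetic stress, which is quadratic in $B$. If the field fills space with amplitude $|x|^{-\eta_1}$, the response has size $|x|^{-2\eta_1}$. If it is concentrated in isolated spots, its amplitude can be almost $|x|^{-\theta_1}$. The response then consists of isolated eddies of amplitude $|x|^{-2\theta_1}$, whose $L^2$ decay rate is $2\theta_1+d/2$. Formula \eqref{kappa} says that one of these two configurations is always the worst.

\paragraph{Stability in weighted spaces.}
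To decide when the solution stays in $X$ itself, consider the conditions
\begin{equation}\tag{L}
\left\{\begin{aligned}
&\eta_0\le d+1,\text{ with strict inequality if }p_0<\infty,\\
&\theta_0\le2\theta_1,\\
&\eta_0<2\eta_1\text{ if }2p_0<p_1,
\end{aligned}\right.
\end{equation}
and
\begin{equation}\tag{S}
\frac2{p_1}\le\frac1{p_0}+\frac1d .
\end{equation}

\begin{theorem}\label{T3}
\begin{enumerate}
\item[(a)] If {\rm(L)} holds, then $v(t)\in X$ for all $v_0\in X$ and $t<T^*$. If {\rm(L)} fails, there is $v_0\in X$ such that $u(t)\notin L^{p_0}_{\theta_0}$ for all small $t>0$.
\item[(b)] If {\rm(L)} and {\rm(S)} hold, then $\sup_{t\le T}\|v(t)\|_X<\infty$ for all $v_0\in X$ and $T<T^*$. If {\rm(S)} fails, there is $v_0\in X$ such that $\limsup_{t\to0}\|u(t)\|_{p_0}=\infty$.
\end{enumerate}
\end{theorem}

Theorem 1.3 of \cite{BV} gives persistence in $X$ under a condition equivalent to (L), when $p_0>d$ and (S) is strict. Theorem~\ref{T3} gives boundedness in the limit cases, as anticipated there. It also shows that boundedness fails in all the other cases left open in \cite{BV}.

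\paragraph{Weak solutions.}
In dimension three, a possible blow-up does not affect the far field. Suitable weak solutions are defined in Section~\ref{s:weak}.

\begin{theorem}\label{T4}
Let $d=3$, $v_0\in L^2$, and let $v$ be any suitable weak solution with datum $v_0$. For every $t>0$ there are $C$ and $R$ such that
\begin{equation}\label{ptweak}
|v(t,x)-e^{t\Delta}v_0(x)|\le C\int_{\R^3}\frac{|v_0(y)|^2}{(1+|x-y|)^4}\,dy\qquad\text{for a.e. }|x|\ge R.
\end{equation}
If also $v_0\in X$, where now $p_0,p_1\in[2,\infty]$, then $\eta(u(t))\ge\min\{\eta_0,4,\kappa\}$ for all $t>0$. Finally, $t\mapsto\eta(B(t))$ is nondecreasing on $(0,\infty)$.
\end{theorem}

In particular, both bounds \eqref{rates} hold for all $t>0$ along any suitable continuation of a finite energy mild solution. For the Navier--Stokes equations, Crispo and Maremonti \cite{CM} proved that suitable weak solutions inherit a pointwise decay $|x|^{-\alpha}$, $1\le\alpha<3$, uniformly in time. Estimate \eqref{ptweak} reaches $\alpha=4$ and needs no pointwise assumption, but its constants depend on $t$.

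\paragraph{Methods and plan of the paper.}
In \cite{BV} the solution is built by a fixed point in a weighted space. One Lebesgue exponent must then measure both local regularity and decay, and this causes the loss $\delta$. We first build the solution without weights (Section~\ref{s:ie}). We then treat the equations as linear inequalities for the functions $x\mapsto[v(t)]_r(x)$ and solve them pointwise (Section~\ref{s:conv}). Separating local from global integrability is also the idea behind the amalgam spaces of \cite{BLT,Lai}. Section~\ref{s:pers} contains the persistence results. In Section~\ref{s:spread} we obtain the lower bounds by showing that the second Picard iterate dominates, a strategy familiar from ill-posedness theory \cite{BT}.

\section{The integral equations}\label{s:ie}

Let $\PP$ be the Leray projector, and set
\[
\UU(f,g)(t)=\sum_j\int_0^te^{(t-s)\Delta}\PP\,\partial_j(f^jg)(s)\,ds .
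\]
Let $\BB$ be the same operator without $\PP$. The integral form of (MHD) is
\begin{equation}\tag{IE}
u=e^{t\Delta}u_0-\UU(u,u)+\UU(B,B),\qquad B=e^{t\Delta}B_0-\BB(u,B)+\BB(B,u),
\end{equation}
which we abbreviate as $v=e^{t\Delta}v_0-\VV(v,v)$. Put
\[
K^N_t(x)=t^{-d/2}\,\Gamma_N(x/\sqrt t).
\]
For every $N$, the kernels of $e^{t\Delta}$ and $\sqrt t\,e^{t\Delta}\nabla$ are bounded by $C_NK^N_t$. The kernel of $\sqrt t\,e^{t\Delta}\PP\nabla$ is bounded by $CK^{d+1}_t$; see \cite[Section 2]{BV}.

The next lemma is a pointwise form of the uniformly local estimates of \cite{MT}.

\begin{lemma}\label{kernel}
Let $N>d$, $1\le r\le q\le\infty$ and $\sigma=\frac d2(\frac1r-\frac1q)$. For $0<t\le T$,
\[
[K^N_t*f]_q\le C_T\,t^{-\sigma}\,\Gamma_N*[f]_r .
\]
\end{lemma}

\begin{proof}
Write $f=|D(0,1)|^{-1}\int f\mathbf 1_{D(y,1)}\,dy$. The inequalities of Minkowski and Young give
\[
[K^N_t*f]_q(x)\le C\int\|K^N_t\|_{L^k(D(x-y,2))}\,[f]_r(y)\,dy,\qquad 1-\frac1k=\frac1r-\frac1q .
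\]
The norm of $K_t^N$ in this integral is always at most $Ct^{-\sigma}$. If $|x-y|>4$, it is at most $Ct^{(N-d)/2}|x-y|^{-N}$.
\end{proof}

Set
\[
\|v\|_T=\sup_{0<t\le T}\bigl(t^{1/4}\|v(t)\|_{2d,\ul}+t^{1/2}\|v(t)\|_\infty\bigr).
\]
A \emph{mild solution} on $(0,T^*)$ is a solution of (IE) such that $\|v\|_T$ is finite for $T<T^*$ and tends to $0$ with $T$. We recall how Kato's method \cite{Kato} produces it.

\begin{proposition}\label{kato}
Every $v_0\in\mathcal E$ has a unique maximal mild solution. It is continuous on $(0,T^*)\times\R^d$, and bounded in $L^d_\ul$ on $(0,T]$ for $T<T^*$. The set $\{v_0:T^*>T\}$ is open for the $L^d_\ul$ norm, and on it $v_0\mapsto v$ is continuous for $\|\cdot\|_T$.
\end{proposition}

\begin{proof}
Let $T\le1$. Lemma~\ref{kernel} gives
\[
\|e^{t\Delta}f\|_T\le C\min\{\|f\|_{d,\ul},\ T^{1/4}\|f\|_\infty\},
\]
so $\|e^{t\Delta}v_0\|_T\to0$ as $T\to0$. Suppose $\|v\|_T,\|w\|_T\le1$. The norm of $|v(s)||w(s)|$ is at most $s^{-3/4}$ in $L^{2d}_\ul$ and at most $s^{-1/2}$ in $L^d_\ul$. By the lemma, the norms of $\VV(v,w)(t)$ in $L^{2d}_\ul$, $L^\infty$ and $L^d_\ul$ are bounded respectively by multiples of
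\[
\int_0^t\frac{ds}{(t-s)^{1/2}s^{3/4}}=\frac C{t^{1/4}},\qquad
\int_0^t\frac{ds}{(t-s)^{3/4}s^{3/4}}=\frac C{t^{1/2}},\qquad
\int_0^t\frac{ds}{(t-s)^{1/2}s^{1/2}}=\pi .
\]
The contraction principle gives existence, uniqueness and continuous dependence on a short interval. At positive times the solution is bounded. The same three properties then propagate along the maximal interval by the usual theory for bounded data, based on $\|\VV(v,w)(t)\|_\infty\le C\sqrt t\,\sup|v|\sup|w|$. Continuity in $(t,x)$ follows from (IE) restarted at a positive time.
\end{proof}

\section{Convolution estimates}\label{s:conv}

Let $N>d$, $h\ge0$, $a,b>0$ and $1\le r<\infty$. We shall use the following facts without comment:
\begin{gather*}
\Gamma_N*\Gamma_N\le C\Gamma_N,\qquad [\Gamma_N*h]_\infty\le C\,\Gamma_N*h,\qquad \Gamma_N*[f]_r^r\simeq\Gamma_N*|f|^r,\\
(\Gamma_N*h^a)(\Gamma_N*h^b)\le C\,\Gamma_N*h^{a+b}.
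\end{gather*}
The first holds because $\Gamma_N\in L^1$ and $\max\{|y|,|x-y|\}\ge|x|/2$. The next two hold because $\Gamma_N(x+z)\simeq\Gamma_N(x)$ for $|z|\le1$. The last is H\"older's inequality.

\begin{lemma}\label{weights}
Let $1\le q\le\infty$, $\mu\ge0$ and $h\in L^q_\mu$.
\begin{enumerate}
\item[(a)] $[h]_q\in L^r_\mu$ for all $r\in[q,\infty]$.
\item[(b)] $\Gamma_N*h\in L^q_\mu$ if $\mu+d/q<N$, or if $q=\infty$ and $\mu=N$.
\item[(c)] If $q\ge2$, then $\eta(\Gamma_N*h)\ge\min\{N,\mu+d/q\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear for $r=\infty$ and follows from Fubini's theorem for $r=q$. The other cases follow by interpolation.

Part (b) is a case of \cite[Proposition 3.1]{BV}. To see it directly, write
\[
\jp x^\mu|\Gamma_N*h(x)|\le C\,\Gamma_N*(\jp\cdot^\mu|h|)(x)+C\jp x^{\mu-N}\int_{|y|\le|x|/2}|h|.
\]
The first term is in $L^q$. The integral is bounded if $\mu+d/q>d$, and is $O(\jp x^{d-\mu-d/q}\log(2+|x|))$ otherwise. So the second term is in $L^q$ too.

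For (c), apply (b), after lowering $\mu+d/q$ to a value just below $N$ if necessary.
\end{proof}

Fix $T<\infty$. For a function $f$ on $(0,T]\times\R^d$ and $1\le r\le\infty$, set
\[
M_rf(x)=\sup_{0<t\le T}\bigl([f(t)]_r(x)+t^{d/(2r)}[f(t)]_\infty(x)\bigr).
\]
This function is lower semicontinuous. By Lemma~\ref{kernel},
\begin{equation}\label{heat}
M_r(e^{t\Delta}f_0)\le C\,\Gamma_N*[f_0]_r .
\end{equation}
For a function $m\ge0$ on $(0,T]$, define
\[
\cL^N_mf(t)=\int_0^t\frac{m(s)}{\sqrt{t-s}}\,K^N_{t-s}*|f(s)|\,ds .
\]
We omit $N$ when $N=d+1$. The following comparison principle is our main tool.

\begin{proposition}\label{comp}
Let $N>d$ and $1\le r\le\infty$, and assume that $\sqrt s\,m(s)$ is bounded.
\begin{enumerate}
\item[(a)] $M_r(\cL^N_mf)\le C\,\Gamma_N*M_rf$.
\item[(b)] Assume also that $\sqrt s\,m(s)\to0$ as $s\to0$. If $\sup_t\|w(t)\|_{1,\ul}<\infty$ and $|w|\le g+\cL^N_mw$ with $g\ge0$, then
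\[
M_rw\le C\,(M_rg+\Gamma_N*M_rg).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\cL=\cL^N_m$. For $\lambda\ge0$, define $M^\lambda_r$ like $M_r$, with a factor $e^{-\lambda t}$ inside the supremum. For $0<s<t\le T$, Lemma~\ref{kernel} gives
\[
[K^N_{t-s}*h]_r+t^{d/(2r)}[K^N_{t-s}*h]_\infty\le C\,\Gamma_N*\bigl([h]_r+s^{d/(2r)}[h]_\infty\bigr).
\]
For the second term on the left we used the exponents $(r,\infty)$ if $s\le t/2$, and $(\infty,\infty)$ if $s>t/2$. Hence
\begin{equation}\label{lam}
M^\lambda_r(\cL f)\le C\epsilon_\lambda\,\Gamma_N*M^\lambda_rf,\qquad
\epsilon_\lambda=\sup_{t\le T}\int_0^te^{-\lambda(t-s)}\frac{m(s)}{\sqrt{t-s}}\,ds,
\end{equation}
with $C$ independent of $\lambda$. The case $\lambda=0$ is (a).

In case (b), for each $\epsilon>0$ we have $m(s)\le\epsilon s^{-1/2}+C_\epsilon$. Thus $\epsilon_\lambda\le\pi\epsilon+C_\epsilon\sqrt{\pi/\lambda}$, and $\epsilon_\lambda\to0$ as $\lambda\to\infty$. Since $\Gamma_N*\Gamma_N\le C\Gamma_N$, we can fix $\lambda$ so large that \eqref{lam} implies
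\[
M^\lambda_r(\cL^ng)\le2^{-n}\,\Gamma_N*M_rg\qquad(n\ge1).
\]
By Lemma~\ref{kernel} with $r=q=1$, we can also arrange that $\cL$ at least halves the norm $\sup_te^{-\lambda t}\|f(t)\|_{1,\ul}$. Then the last term in $|w|\le\sum_{k<n}\cL^kg+\cL^nw$ tends to zero in that norm. Therefore $|w(t)|\le\sum_{k\ge0}\cL^kg(t)$ almost everywhere, for each $t$. Summing the series proves (b).
\end{proof}

\section{Proofs of the persistence results}\label{s:pers}

\subsection{Proof of Theorem \ref{T1}}

Take $m(s)=C\|v(s)\|_\infty$, so that $\sqrt s\,m(s)$ is bounded and tends to zero. By (IE),
\[
|B|\le|e^{t\Delta}B_0|+\cL^N_mB,\qquad |v|\le|e^{t\Delta}v_0|+\cL_mv .
\]
Proposition~\ref{comp}(b) and \eqref{heat} give
\begin{equation}\label{MB}
M_rB\le C\,\Gamma_N*[B_0]_r,\qquad M_rv\le C\,\Gamma*[v_0]_r,
\end{equation}
whenever $B_0$, respectively $v_0$, belongs to $L^r_\ul$. The first bound with $r=1$ is \eqref{ptB}. The second with $r=2$ yields
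\[
M_1(|v|^2)\le(M_2v)^2\le C\,\Gamma*|v_0|^2 .
\]
Since $|u-e^{t\Delta}u_0|\le C\cL_1(|v|^2)\le C\sqrt t\,\cL_{1/\sqrt s}(|v|^2)$, Proposition~\ref{comp}(a) now gives \eqref{ptu}.

Let $v_0\in X$. The function $[u_0]_2$ is bounded, so $[u_0]_2^2\le C[u_0]_{p_0}$. For fixed $t>0$ we obtain
\begin{equation}\label{fixed}
|B(t)|\le C\,\Gamma_N*|B_0|,\qquad |u(t)|\le C\,\Gamma*\bigl([u_0]_{p_0}+[B_0]_{p_1}^2\bigr).
\end{equation}
By Lemma~\ref{weights}(a),
\begin{equation}\label{square}
[u_0]_{p_0}\in L^{p_0}_{\theta_0},\qquad [B_0]_{p_1}^2\in L^q_{2\theta_1}\quad\text{for all }q\ge p_1/2 .
\end{equation}
For $q=\max\{2,p_1/2\}$ we have $2\theta_1+d/q=\kappa$. Taking $N>\eta_1$, we deduce \eqref{rates} from Lemma~\ref{weights}(c). \qed

\begin{remark}
The solution of \cite{BV} is bounded in $L^r_\ul$ for some $r>d$, and by \eqref{MB} so is ours. By Lemma~\ref{kernel}, $\VV$ has norm $O(T^{(1-d/r)/2})$ on $L^\infty(0,T;L^r_\ul)$, so the two solutions coincide. Our local existence time is bounded below in terms of the $L^r_\ul$ norm, so $T^*$ is at least the lifetime in \cite{BV}. By construction, $T^*$ does not depend on the indices.
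\end{remark}

\subsection{The positive statements of Theorem \ref{T3}}

Assume (L). Then $[B_0]_{p_1}^2\in L^{p_0}_{\theta_0}$. If $2p_0\ge p_1$, this follows from \eqref{square} and $\theta_0\le2\theta_1$. If $2p_0<p_1$, it follows from H\"older's embedding $L^{p_1/2}_{2\theta_1}\subset L^{p_0}_{\theta_0}$, valid for $\eta_0<2\eta_1$. So \eqref{fixed} and Lemma~\ref{weights}(b) show that $v(t)\in X$.

Now assume (S). By H\"older's inequality and interpolation,
\[
[B(t)]_{2p_0}^2+t^{d/(2p_0)}[B(t)]_\infty^2\le C\,t^{-\frac d2(\frac2{p_1}-\frac1{p_0})^+}(M_{p_1}B)^2\le C\,t^{-1/2}(M_{p_1}B)^2 .
\]
That is, $M_{p_0}(\sqrt t\,|B|^2)\le C(M_{p_1}B)^2$. We apply both parts of Proposition~\ref{comp} to
\[
|u|\le|e^{t\Delta}u_0|+C\cL_{1/\sqrt s}\bigl(\sqrt s\,|B|^2\bigr)+\cL_mu
\]
and use \eqref{MB} with $r=p_1$. The result, which requires (S) only, is
\begin{equation}\label{Mu}
M_{p_0}u\le C\,\Gamma*\bigl([u_0]_{p_0}+[B_0]_{p_1}^2\bigr).
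\end{equation}
If (L) holds as well, then $M_{p_0}u\in L^{p_0}_{\theta_0}$, while $M_{p_1}B\in L^{p_1}_{\theta_1}$ by \eqref{MB}. Since $\|f\|_{L^p_\theta}\le C\|[f]_p\|_{L^p_\theta}$, the solution is bounded in $X$ on $(0,T]$. \qed

\subsection{Proof of Theorem \ref{T4}}\label{s:weak}

Let $d=3$. A \emph{suitable weak solution} is a weakly continuous map $v:[0,\infty)\to L^2$ with the following properties. It belongs to $L^2(0,T;H^1)$ for all $T$. It solves (MHD) in distributions, with $P=\sum_{j,k}\mathcal R_j\mathcal R_k(u^ju^k-B^jB^k)$, where the $\mathcal R_j$ are the Riesz transforms. Finally, for all $t>0$ and $0\le\zeta\in C_c^\infty([0,\infty)\times\R^3)$,
\begin{multline}\label{LEI}
\int|v(t)|^2\zeta(t)+2\int_0^t\!\!\int|\nabla v|^2\zeta\le\int|v_0|^2\zeta(0)+\int_0^t\!\!\int|v|^2(\partial_t\zeta+\Delta\zeta)\\
+\int_0^t\!\!\int\bigl((|v|^2+2P)u-2(u\cdot B)B\bigr)\cdot\nabla\zeta .
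\end{multline}
Leray's regularization produces such a solution for every $v_0\in L^2$; see \cite{HX,FJ}. Taking Fourier transforms shows that it satisfies (IE) from any starting time.

We need the following version of the Caffarelli--Kohn--Nirenberg criterion; see \cite{MNS} and also \cite{HX}. \emph{There are absolute constants $\varepsilon_0,C_0>0$ such that, if $r^2<t$ and
\[
r^{-2}\int_{t-r^2}^t\int_{D(x,r)}\bigl(|v|^3+|P|^{3/2}\bigr)<\varepsilon_0,
\]
then $|v|\le C_0/r$ a.e.\ on $(t-r^2/4,t)\times D(x,r/2)$.}

\paragraph{The local energy.}
Fix $T$, and put $H(t)=\Gamma*|v(t)|^2$ and $J(t)=\Gamma*|\nabla v(t)|^2$. We claim that
\begin{equation}\label{H}
H(t,x)\le C\,H(0,x)\qquad(0\le t\le T,\ x\in\R^3).
\end{equation}
Constants may depend on $\sup_{t\le T}\|v(t)\|_2$. In \eqref{LEI}, take a translate of a fixed spatial cut-off, equal to $1$ on $D(x,1)$ and supported in $D(x,2)$. As in Lemari\'e-Rieusset's local energy theory \cite{LR}, split $P=P_1+P_2$, where $P_1$ is generated by the restriction of $v$ to $D=D(x,4)$. The Calder\'on--Zygmund theorem and the mean value theorem give
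\[
\|P_1(s)\|_{3/2}\le C\|v(s)\|_{L^3(D)}^2,\qquad |P_2(s,y)-P_2(s,x)|\le CH(s,x)\quad(|y-x|\le2).
\]
The constant $P_2(s,x)$ does not contribute to \eqref{LEI}, because $\dv u=0$. The cubic terms are controlled by
\[
\|v\|_{L^3(D)}^3\le C\|v\|_{L^2(D)}^{3/2}\|v\|_{H^1(D)}^{3/2}\le\epsilon\|v\|_{H^1(D)}^2+C_\epsilon\|v\|_{L^2(D)}^6\le C\epsilon J+C_\epsilon H .
\]
Thus, at every point $x$,
\[
[v(t)]_2^2+\int_0^t[\nabla v]_2^2\,ds\le CH(0)+C\epsilon\int_0^tJ\,ds+C_\epsilon\int_0^tH\,ds .
\]
Convolve with $\Gamma$. The left side becomes comparable to $H(t)+\int_0^tJ$, and the right side keeps its form. All terms are finite. We choose $\epsilon$ small, and Gronwall's lemma gives \eqref{H}.

If $v_0=0$, then $v=0$ by \eqref{H}. We may therefore assume $v_0\ne0$, and then $\Gamma\le CH(0)$.

\paragraph{The far field.}
Fix $0<\tau<T$. The function $|v|^3+|P|^{3/2}$ is integrable on $(0,T)\times\R^3$. The criterion with $r=\sqrt\tau/2$ and weak continuity give $R$ such that $|v(s,x)|\le C$ for all $s\in[\tau,T]$ and a.e.\ $|x|\ge R-1$. Let $\chi$ be the indicator function of $\{|x|\ge R\}$. For $N\ge4$ and $\tau\le s<t\le T$,
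\begin{equation}\label{core}
\chi\;K^N_{t-s}*\bigl((1-\chi)|v(s)|^2\bigr)\le C\,\Gamma_N .
\end{equation}
Indeed, for $|y|<R-1$ and $|x|\ge R$ we have $K^N_{t-s}(x-y)\le C\Gamma_N(x)$, and the energy is finite. On the shell $R-1\le|y|<R$ the field is bounded, and Lemma~\ref{kernel} applies.

Restart (IE) at $\tau$, taken as the origin of time in $\cL$. By \eqref{core}, for a constant $m$,
\begin{align*}
|\chi v|&\le|e^{(t-\tau)\Delta}v(\tau)|+C\Gamma+\cL_m(\chi v),\\
|\chi B|&\le|e^{(t-\tau)\Delta}B(\tau)|+C\Gamma_N+\cL^N_m(\chi B).
\end{align*}
Proposition~\ref{comp}(b) with $r=1$ gives $|\chi B(T)|\le C(\Gamma_N*|B(\tau)|+\Gamma_N)$. As $N$ is arbitrary, Lemma~\ref{weights}(c) with $q=2$ shows that $\eta(B(T))\ge\eta(B(\tau))$.

Now take $\tau=T/4$. Proposition~\ref{comp}(b) with $r=2$ and \eqref{H} give
\begin{equation}\label{far}
[\chi v(s)]_\infty^2\le C\,(H(\tau)+\Gamma)\le CH(0)\qquad(T/2\le s\le T).
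\end{equation}
From (IE) started at time $0$,
\[
|v(T)-e^{T\Delta}v_0|\le C\int_0^T(T-s)^{-1/2}\,K^4_{T-s}*|v(s)|^2\,ds .
\]
On $\{|x|\ge R\}$ the convolution is at most $CH(0)$. For $s\le T/2$ this follows from $K^4_{T-s}\le C\Gamma$ and \eqref{H}. For $s>T/2$ it follows from \eqref{core}, \eqref{far} and Lemma~\ref{kernel}. This proves \eqref{ptweak} at the arbitrary time $T$.

The bound on $\eta(u(T))$ follows as in \eqref{fixed} and \eqref{square}, where only $p_0,p_1\ge2$ was used. \qed

\section{Instantaneous spreading of the velocity field}\label{s:spread}

Let $\nabla^\perp=(-\partial_2,\partial_1,0,\dots,0)$, and let
\[
Q(b)=\UU(e^{t\Delta}b,e^{t\Delta}b)
\]
be the velocity that a magnetic field $b$ generates to second order. Fix a real Schwartz function $\psi_0\ne0$ whose Fourier transform is supported in $\{|\xi_1|>|\xi_2|\}$, and put $\phi=\nabla^\perp\psi_0$. By Plancherel's theorem, the first two components of $\phi$ satisfy
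\begin{equation}\label{aniso}
\|e^{s\Delta}\phi^1\|_2<\|e^{s\Delta}\phi^2\|_2\qquad(s\ge0).
\end{equation}

\subsection{Spreading caused by the pressure}

We need a fixed-time version of the argument of Brandolese and Meyer \cite{BM}, which was applied to (MHD) in \cite[Theorem 1.2]{BV}.

\begin{lemma}\label{BMlemma}
Let $\Sigma(s,x)$ be a real symmetric matrix with $|\Sigma(s,x)|\le C\Gamma(x)$, and let $w=\int_0^te^{(t-s)\Delta}\PP\dv\Sigma(s)\,ds$. If $\int_{A_R}|w|=o(1/R)$, then $W=\int_0^t\!\int\Sigma$ is a multiple of the identity.
\end{lemma}

\begin{proof}
We have $w\in L^1$ and $\hat w(0)=0$. As $h\downarrow0$,
\[
h^{-1}\hat w(h\xi)\to i\,\ell(\xi),\qquad \ell(\xi)=W\xi-\frac{\xi\cdot W\xi}{|\xi|^2}\,\xi,\quad \ell(0)=0 .
\]
Summing over dyadic annuli gives $\int\min\{1,h^2|x|^2\}|w|=o(h)$. Therefore
\[
\hat w(h\xi+h\xi')-\hat w(h\xi)-\hat w(h\xi')=\int(e^{-ihx\cdot\xi}-1)(e^{-ihx\cdot\xi'}-1)\,w\,dx=o(h),
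\]
and $\ell$ is additive. It vanishes on the eigenvectors of $W$, hence everywhere. So every nonzero vector is an eigenvector of $W$.
\end{proof}

Taking $\Sigma=e^{s\Delta}\phi\otimes e^{s\Delta}\phi$ and using \eqref{aniso}, we find that
\begin{equation}\label{Qphi}
Q(\phi)(t)\ne0\qquad\text{for all }t>0 .
\end{equation}
Next let $v_0=(0,\epsilon\phi)$ with $\epsilon>0$, and $\Sigma=B\otimes B-u\otimes u$. By \eqref{MB} we have $|v|\le C\Gamma$. By dominated convergence, $t^{-1}\int_0^t\!\int\Sigma\to\epsilon^2\int\phi\otimes\phi$ as $t\to0$, and this limit is not a multiple of the identity. Hence
\begin{equation}\label{pressure}
\limsup_{R\to\infty}R\int_{A_R}|u(t)|>0\qquad\text{for all small }t>0 .
\end{equation}
By H\"older's inequality, $\eta(u(t))\le d+1$ for these $t$. For the same reason, $u(t)\notin L^{p_0}_{\theta_0}$ if the first line of (L) fails.

\subsection{Spreading caused by the Lorentz force}

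Where $B_0$ is close to a small multiple $cb$ of a given profile, the velocity is close to $c^2Q(b)$.

\begin{lemma}\label{iterate}
Let $u_0\in C_c^\infty$, $B_0\in L^\infty$ and $0<t<T^*$. Suppose that $B_0=cb+g$, with $0<c\le1$ and $\|b\|_\infty\le\Lambda$, and put $\omega=\Gamma*[g]_\infty^2$. Then
\[
|u(t)-c^2Q(b)(t)|\le C\bigl(c^4+c\sqrt\omega+\omega+\Gamma\bigr),
\]
where $C$ depends only on $v_0$, $t$ and $\Lambda$.
\end{lemma}

\begin{proof}
Write $M=M_\infty$, with $T=t$, and $h_k=\Gamma*[B_0]_\infty^k$. The $h_k$ are bounded, $h_jh_k\le Ch_{j+k}$, and $\Gamma*h_k\le Ch_k$. By Proposition~\ref{comp}(a),
\begin{equation}\label{bil}
M\UU(f,f')+M\BB(f,f')\le C\,\Gamma*(Mf\,Mf').
\end{equation}
Estimates \eqref{heat}, \eqref{MB} and \eqref{Mu}, with all exponents infinite, give
\[
M(e^{s\Delta}B_0)+MB\le Ch_1,\qquad Mu\le C(\Gamma+h_2).
\]
Inserting these in the equation for $B$, we get $M(B-e^{s\Delta}B_0)\le C(\Gamma+h_3)$. The equation for $u$ then gives
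\[
M(u-Q(B_0))\le C\Gamma+C\,\Gamma*\bigl((\Gamma+h_2)^2+h_1(\Gamma+h_3)\bigr)\le C(\Gamma+h_4).
\]
Since $\|g\|_\infty\le\|B_0\|_\infty+\Lambda$, we have $h_4\le C(c^4+\omega)$. Finally $M(e^{s\Delta}g)\le C\sqrt\omega$, so \eqref{bil} and the Cauchy--Schwarz inequality give $M(Q(B_0)-c^2Q(b))\le C(c\sqrt\omega+\omega)$.
\end{proof}

We apply this to the two configurations described in the introduction. The sparse field is
\[
B^{\rm I}=\sum_{j\ge1}c_j\,\phi(\cdot-x_j),\qquad x_j=2^je_1,\quad c_j=j^{-2}2^{-j\theta_1}.
\]
The space-filling field depends on a parameter $\beta>1/p_1$:
\[
B^{\rm II}=\nabla^\perp(\rho\psi),\qquad \psi=\tfrac12\cos2x^2-\cos x^1,\qquad \rho=\frac{(e+|x|^2)^{-\eta_1/2}}{\log^\beta(e+|x|^2)} .
\]
Here $x^1,x^2$ are the first two coordinates of $x$. Note that $|\nabla\rho|\le C\rho/\jp x$. Both fields are smooth, bounded and divergence-free, and both belong to $L^{p_1}_{\theta_1}$.

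\begin{proposition}\label{examples}
Let $\epsilon>0$, and let $v_c=(u_c,B_c)\in C_c^\infty$ be divergence-free. The following hold for all $t\in(0,T^*)$, $q\in[1,\infty]$ and $\mu\in\R$.
\begin{enumerate}
\item[(a)] Let $2\theta_1<d+1$ and $v_0=v_c+(0,\epsilon B^{\rm I})$. If $u(t)\in L^q_\mu$, then $\mu\le2\theta_1$. In particular $\eta(u(t))\le2\theta_1+d/2$.
\item[(b)] Let $2\eta_1<d+1$ and $v_0=v_c+(0,\epsilon B^{\rm II})$. If $u(t)\in L^q_\mu$, then $\rho^2\in L^q_\mu$. In particular $\eta(u(t))\le2\eta_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Apply Lemma~\ref{iterate} with $c=c_j$ and $b=\epsilon\phi(\cdot-x_j)$. Since $\sum_i\Gamma(\cdot-x_i)$ is bounded, the Cauchy--Schwarz inequality gives
\[
[g]_\infty^2\le C\Gamma+C\sum_{i\ne j}c_i^2\,\Gamma(\cdot-x_i),
\]
and $\omega$ obeys the same bound. Now $|x_i-x_j|\ge2^{j-1}$ for $i\ne j$. Within a fixed distance of $x_j$, we therefore have $\omega+\Gamma\le C2^{-j(d+1)}=o(c_j^2)$. It follows that
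\[
c_j^{-2}\,u(t,x_j+y)\to\epsilon^2Q(\phi)(t,y)\qquad\text{locally uniformly in }y .
\]
By \eqref{Qphi}, $u(t)\in L^q_\mu$ forces $2^{j\mu}c_j^2$ to be bounded. Hence $\mu\le2\theta_1$.

(b) Let $b_0=\nabla^\perp\psi=(\sin2x^2,\sin x^1,0,\dots,0)$. The field $e^{s\Delta}b_0$ is planar, with components $e^{-4s}\sin2x^2$ and $e^{-s}\sin x^1$. Its scalar curl is $z=e^{-s}\cos x^1-2e^{-4s}\cos2x^2$. The curl of its Lorentz force is
\[
e^{s\Delta}b_0\cdot\nabla z=3e^{-5s}\sin x^1\sin2x^2 .
\]
So the curl of $Q(b_0)(t)$ is $3te^{-5t}\sin x^1\sin2x^2$. Thus $Q(b_0)(t)$ is a nonzero continuous periodic field for every $t>0$.

Fix $x$ with $|x|$ large, and apply Lemma~\ref{iterate} with $c=\rho(x)$ and $b=\epsilon b_0$. Then
\[
g=\epsilon(\rho-\rho(x))b_0+\epsilon\psi\nabla^\perp\rho+B_c .
\]
If $|y-x|\le|x|/2$, then $[g]_\infty(y)\le C\rho(x)\jp{x-y}/|x|$. Elsewhere $[g]_\infty(y)\le C(\rho(x)+\rho(y))$. As $\rho$ is radially decreasing,
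\[
\omega(x)\le C\,\frac{\rho(x)^2}{|x|}+\frac C{|x|^{d+1}}\int_{|y|\le|x|}\rho^2
\le C\,\frac{\rho(x)^2}{|x|}+\frac{C\log|x|}{|x|^{1+\min\{d,2\eta_1\}}} .
\]
Since $2\eta_1<d+1$, both $\omega(x)$ and $\Gamma(x)$ are $o(\rho(x)^2)$. We conclude that
\[
u(t,x)=\rho(x)^2\bigl(\epsilon^2Q(b_0)(t,x)+o(1)\bigr)\qquad(|x|\to\infty).
\]
So, outside a ball, $|u(t)|$ exceeds a positive multiple of $\rho^2$ on a nonempty periodic open set. The values of $\rho$ on any one period cell are uniformly comparable, and the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

The lower bounds on $\eta(u(t))$ come from Theorem~\ref{T1}; when $u_0=0$ we may take $\eta_0$ as large as we like. If $\kappa\ge d+1$, part (a) follows from \eqref{pressure}.

Let $\kappa<d+1$. Set $B^*=B^{\rm I}$ if $p_1\le4$, in which case $\kappa=2\theta_1+d/2$. Set $B^*=B^{\rm II}$ if $p_1>4$, in which case $\kappa=2\eta_1$. By Proposition~\ref{examples}, every datum in
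\[
\mathcal D=\{v_c+(0,\epsilon B^*):\ v_c\in C_c^\infty\text{ divergence-free},\ \epsilon>0\}
\]
satisfies $\eta(u(t))\le\kappa$ on $(0,T^*)$. The choice $v_c=0$ proves (a).

For (b), note first that $\mathcal D$ is dense in $X$, because divergence-free test fields are dense. To see this, cut off a field $f$ on $A_R$ and correct the divergence with Bogovski\u\i's operator on that annulus \cite[Section III.3]{Galdi}. By scaling, the correction has $L^p$ norm at most $C\|f\|_{L^p(A_R)}$, so it tends to zero in $L^p_\theta$. Then mollify.

For an integer $n\ge1$ and a rational $T>1/n$, let $Z_{n,T}$ be the set of $v_0\in X$ such that $T^*>T$ and
\[
\|u(t)\|_{L^2_{\kappa-d/2+1/n}}\le n\qquad\text{for some }t\in[1/n,T].
\]
By Proposition~\ref{kato}, the compactness of $[1/n,T]$ and Fatou's lemma, $Z_{n,T}$ is relatively closed in the open set $\{T^*>T\}$. It does not meet $\mathcal D$, so it is nowhere dense. Any datum with $\eta(u(t))>\kappa$ for some $t\in(0,T^*)$ lies in one of these countably many sets. \qed

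\subsection{End of the proof of Theorem \ref{T3}}

\paragraph{Necessity of (L).}
If the first line of (L) fails, use \eqref{pressure}. Assume that it holds. If $\theta_0>2\theta_1$, then $2\theta_1<d+1$, and Proposition~\ref{examples}(a) applies. If $2p_0<p_1$ and $\eta_0\ge2\eta_1$, then $p_0<\infty$ and $2\eta_1\le\eta_0<d+1$. Take $\beta=1/(2p_0)>1/p_1$. Then $\rho^2\notin L^{p_0}_{\theta_0}$, and Proposition~\ref{examples}(b) applies.

\paragraph{Necessity of (S).}
If (S) fails, we can choose $\gamma$, and then $\gamma'$, so that
\[
\frac12\Bigl(1+\frac d{p_0}\Bigr)<\gamma<\frac d{p_1}\le1,\qquad \gamma<\gamma'<\frac{1+2\gamma}3<1 .
\]
Let $u_0=0$ and
\[
B_0(x)=\sum_{j\ge1}\lambda_j^{-\gamma}\phi(x/\lambda_j),\qquad \lambda_j=2^{-j^2}.
\]
The series converges in $L^r_{\theta_1}$ for $1\le r<d/\gamma$, so $v_0\in X$. By \eqref{heat} and \eqref{MB} with $r=d/\gamma'$, both $e^{t\Delta}v_0$ and $v(t)$ are $O(t^{-\gamma'/2})$ in $L^\infty$. Using (IE) twice, we get, as $t\to0$,
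\begin{equation}\label{err}
\|v(t)-e^{t\Delta}v_0\|_\infty\le Ct^{\frac12-\gamma'},\qquad
\|u(t)-Q(B_0)(t)\|_\infty\le Ct^{1-\frac32\gamma'}=o(t^{\frac12-\gamma}).
\end{equation}

Put $b_j(x)=\lambda_j^\gamma B_0(\lambda_jx)$. This is a sum of terms $a^\gamma\phi(ax)$ with distinct $a\in2^{\mathbb Z}$, and
\[
a^\gamma|\phi(ax)|\le C|x|^{-\gamma}\min\{|ax|^\gamma,|ax|^{-1}\}.
\]
One term has $a=1$, and the others have $|\log_2a|\ge2j-1$. Hence $|b_j|\le C|x|^{-\gamma}$, and $b_j\to\phi$ pointwise away from the origin. It follows that $|e^{s\Delta}b_j|\le Cs^{-\gamma/2}$ and $e^{s\Delta}b_j\to e^{s\Delta}\phi$ pointwise. Since $\gamma<1$, scaling and dominated convergence give
\[
\lambda_j^{2\gamma-1}Q(B_0)(\lambda_j^2,\lambda_jx)=Q(b_j)(1,x)\to Q(\phi)(1,x).
\]
By \eqref{err}, the limit is unchanged if $Q(B_0)$ is replaced by $u$. Fatou's lemma and \eqref{Qphi} yield
\[
\liminf_{j\to\infty}\lambda_j^{2\gamma-1-d/p_0}\|u(\lambda_j^2)\|_{p_0}\ge\|Q(\phi)(1)\|_{p_0}>0 .
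\]
The exponent $2\gamma-1-d/p_0$ is positive, so $\|u(\lambda_j^2)\|_{p_0}\to\infty$. \qed

\end{document}
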